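\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eF}{\widehat{F}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title{The cusps of conical Seiberg--Witten geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conical Seiberg--Witten geometry is a scale-invariant algebraic integrable system over $\bbC^r$. We show, in every rank, that a one-parameter family of such geometries has a canonical limit whose base is again $\bbC^r$. At finite distance the limit is another conical geometry. At infinite distance it has the form of a weakly coupled gauge theory: the base splits as $\fh/W\times\bbC^{r-k}$, where $W$ is the Weyl group of a semisimple Lie algebra of rank $k$ and the second factor is a conical geometry of lower rank. This is the Seiberg--Witten counterpart of the $\mathcal N=2$ CFT distance conjecture.
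\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14D07, 32G20, 11F46, 81T60

\section{Introduction}

The Seiberg--Witten curve of the $\mathrm{SU}(2)$ theory with four flavors \cite{SW} depends on a modular parameter. The cusp of the modular curve is the limit in which the gauge group is weakly coupled. Sakai \cite{Sakai} imposed a finiteness condition at this cusp and identified the resulting ring of $D_4$ triality invariants with a classical ring of covariants. He asked for a generalization to higher rank involving Siegel modular forms. For a general geometry of higher rank, however, it is not clear what the cusps are, nor in which coordinates there is a limit. We answer both questions:

\begin{thm}[Theorem~\ref{thm:full}]\label{thm:main}
Consider an algebraic family of conical Seiberg--Witten geometries with Coulomb branch $\bbC^r$, over a curve punctured at $t=0$. After a finite base change the Coulomb branch has a canonical limit $B_0$, which is again $\bbC^r$ with the same scaling dimensions. Exactly one of the following holds.
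\begin{enumerate}
\item[(A)] The point $t=0$ is at finite distance, and the family extends to a conical geometry on $B_0$.
\item[(B)] The point $t=0$ is at infinite distance, and the metric near it is comparable to the Poincar\'e metric. There is a semisimple Lie algebra of rank $k\ge1$, with Cartan subalgebra $\fh$, Weyl group $W$ and a positive definite $W$-invariant form $Q$, such that
\begin{align}
B_0\cong\fh/W\times\bbC^{r-k},\qquad
\tau=\frac{\log t}{2\pi\ii}\begin{pmatrix}Q&0\\0&0\end{pmatrix}+(\text{holomorphic}).
\label{eq:main}
\end{align}
Here $\tau$ is the period matrix near a general point of $B_0$. The factor $\bbC^{r-k}$ carries a conical geometry of rank $r-k$, for which the points of $\fh$ are mass parameters.
\end{enumerate}
\end{thm}

A conical geometry is a family of polarized abelian varieties over an open subset of $\bbC^r$, together with a homogeneous Seiberg--Witten differential (Definition~\ref{def:cone}). We assume nothing about the polarization type or the singular fibers, and the abelian varieties need not be Jacobians. Distance is measured by a metric built from the periods, which for $\mathrm{SU}(2)$ Hitchin systems is a multiple of the Teichm\"uller metric.

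Theorem~\ref{thm:main} is expected on physical grounds. The decomposability conjecture \cite[Conjecture 4]{BLLRR} says that every exactly marginal coupling of an $\mathcal N=2$ superconformal theory is a gauge coupling. The CFT distance conjecture \cite{PRVV,BC1} says that the points at infinite distance on a conformal manifold are exactly those with higher-spin symmetry. Such points are known to be at infinite distance \cite{BC2}, but the converse is open \cite{BM}. For $\mathcal N=2$ theories it would follow if every limit at infinite distance had free vector multiplets \cite[Section 3.1]{PRVV}. The closest earlier work is Cecotti's \cite[Section 5.2]{Cecotti}. He stated, as a ``Folk-theorem'', that every non-rigid special geometry has a weakly coupled limit, and gave an argument in rank two. For Hitchin systems such limits come from nodal degenerations of the underlying curve \cite{Gaiotto,BDD}. In Theorem~\ref{thm:main} neither a curve nor a Lie algebra is given in advance.

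We do not prove these physical conjectures themselves. They concern operator spectra and the Zamolodchikov metric, which are not part of the data studied here. Also, Theorem~\ref{thm:main} describes every cusp, but does not say that a non-rigid geometry has one. We prove existence only when all scaling dimensions equal $2$, as in the four-flavor theory (Proposition~\ref{prop:exist}).

The proof starts from a normal crossing model of the family. The Lagrangian condition forces the components on which the geometry stays nondegenerate to be pairwise disjoint. Together with the Nakano positivity of the Hodge bundle, this lets us lift $\partial/\partial t$ to a derivation of the coordinate ring that is regular along such a component. The functions killed by this derivation are the coordinates of $B_0$. The limit mixed Hodge structure then gives a finite monodromy group $W$, which is generated by reflections because $B_0$ is simply connected. A second use of Nakano positivity splits off $\fh/W$. The nondegenerate components are analogous to the essential skeleton of Kontsevich and Soibelman \cite{KS}. The dichotomy between (A) and (B) is analogous to the one for Calabi--Yau manifolds due to Wang, Tosatti and Takayama \cite{Wang,Tosatti,Takayama}.

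Section~\ref{sec:basic} contains the definitions. We construct $B_0$ in section~\ref{sec:limit} and the gauge algebra in section~\ref{sec:gauge}. Section~\ref{sec:appl} gives applications. Appendix~\ref{app} lists the standard facts (H1)--(H5) that we use.

\section{Basic properties of conical geometries}\label{sec:basic}

\subsection{Definitions}

Let $B=\bbC^r$ have coordinates $x_1,\dots,x_r$ of rational degrees $\Delta_i>1$. Set
\begin{align}
\cE=\sum_i\Delta_ix_i\frac{\partial}{\partial x_i},\qquad |x|=\max_i|x_i|^{1/\Delta_i}.
\end{align}
For a polarized abelian scheme, let $V$ be the local system of first cohomology groups, $\langle\ ,\ \rangle$ its symplectic form and $\nabla$ the Gauss--Manin connection. Let $F=H^{1,0}$ be the Hodge bundle and $\|\cdot\|$ the Hodge norm. The letters $c,C$ denote positive constants that may change from line to line.

\begin{dfn}\label{def:cone}
A conical (Seiberg--Witten) geometry on $B$ consists of an $\cE$-invariant dense Zariski open set $U\subset B$, a polarized abelian scheme of relative dimension $r$ over $U$, and an algebraic section $a$ of $F$, with the following properties.
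\begin{enumerate}
\item[(i)] The map $v\mapsto\nabla_va$ is an isomorphism from $TU$ onto $F$.
\item[(ii)] $\nabla_\cE a=a$.
\item[(iii)] The functions $K=\|a\|^2$ and $\|dx_i\|$ are bounded on $U\cap\{|x|\le1\}$.
\end{enumerate}
In (iii) we use (i) to regard one-forms as sections of $F^*$. We are free to shrink $U$.
\end{dfn}

Condition (i) defines a special K\"ahler structure with potential $K$ \cite{DW,Freed}, and (ii) is scale invariance. Condition (iii) expresses finiteness of the central charges and the unitarity bound along the singular locus. All three hold for conical integrable systems:

\begin{prop}
Let $\pi:X\to B$ be a projective surjection with connected Lagrangian fibers from a smooth symplectic variety $(X,\Omega)$. Suppose that $\cE$ lifts to an algebraic vector field on $X$ with $L_\cE\Omega=\Omega$. Then the restriction $a$ of $\iota_\cE\Omega$ to the smooth fibers defines a conical geometry.
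\end{prop}
\begin{proof}
Since $d\iota_\cE\Omega=\Omega$, the class $\nabla_va$ is the restriction of $\iota_v\Omega$, for any lift of $v$. This gives (i) and (ii). Fix a K\"ahler form on $X$ representing the polarization. The smooth fibers have constant volume, and $\iota_\cE\Omega$ is bounded over $\{|x|\le1\}$, so $K$ is bounded there. The Hamiltonian vector field $H_i$ of $x_i$ is also bounded there. Averaging $|dx_i(v)|^2=|(\iota_v\Omega)(H_i)|^2$ over a fiber gives $|dx_i(v)|\le C\|\nabla_va\|$.
\end{proof}

We record some consequences of the definition. By (i) and (ii), $F$ is flat along the orbits of $\cE$. Thus $K$ and $\|dx_i\|$ are homogeneous of degrees $2$ and $\Delta_i-1$. Moreover
\begin{align}
\Delta_i|x_i|=|dx_i(\cE)|\le\|dx_i\|\sqrt K,
\label{eq:lower}
\end{align}
so $K$ is comparable to $|x|^2$. On $\{|x|\le1\}$ the special K\"ahler metric dominates a multiple of the Euclidean metric. The function $\log K$ is plurisubharmonic by (i) and the Cauchy--Schwarz inequality. So is $\log\|\beta\|$ for a holomorphic one-form $\beta$ on an open subset of $B$, by (H1). By (iii), both extend plurisubharmonically across $B\setminus U$. In particular they satisfy the maximum principle across the singular locus.

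\subsection{Families and distance}

A family over a smooth variety $M$ is given by the same algebraic data on an open set $U\subset B\times M$ that meets every fiber, such that every fiber is a conical geometry. We assume no uniformity in (iii). Vectors tangent to the fibers are called vertical.

For $\xi\in TM$, choose any lift to $U$ and set
\begin{align}
u_\xi=\langle a,\nabla_\xi a\rangle,\qquad \rho(\xi)=\sup\frac{|u_\xi|}{K},
\end{align}
where the supremum is taken over the fiber. The lift does not matter, because $F$ is Lagrangian. Physically, $u_\xi$ is the operator of dimension two that generates the deformation $\xi$. We measure distances on $M$ with $\rho$. In the massless four-flavor theory $a$ is proportional to $(1,\tau)$, and $\rho=|d\tau|/(2\,\mathrm{Im}\,\tau)$.

Differentiating $\langle a,\nabla_va\rangle=0$ gives, for vertical $v$,
\begin{align}
du_\xi(v)=2\langle\nabla_va,\nabla_\xi a\rangle.
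\label{eq:du}
\end{align}

\section{The limit of the Coulomb branch}\label{sec:limit}

In this section and the next, $M=\overline M\setminus\{0\}$ for a smooth algebraic curve $\overline M$, which we shrink when convenient. Let $t$ be an algebraic local parameter at $0$, let $S$ be a small punctured disc about $0$, and put
\begin{align}
\ell=\log(1/|t|),\qquad u=u_{\partial_t},\qquad \rho=\rho(\partial_t).
\end{align}

\subsection{A normal crossing model}

Choose $d\in\bbQ_{>0}$ such that the $d\Delta_i$ are coprime integers. Then $d\cE$ generates an action of $\bbC^*$, and some Laurent monomial $\psi$ has weight one. We may assume that $U$ is the complement of a hypersurface containing the coordinate hyperplanes. Then $U$ is the product of $\bbC^*$ with the slice $U\cap\{\psi=1\}$. Let $Y^\circ$ be the covering of this slice that parametrizes bases of $V/3V$, and let $G=\mathrm{GL}_{2r}(\bbZ/3)$ be its group.

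Take a smooth $G$-equivariant compactification $Y$ of $Y^\circ$, projective over $\overline M$, such that $D=Y\setminus Y^\circ$ has simple normal crossings. We call a component of $D$ vertical if it lies over $0$. We may assume that all other components dominate $\overline M$, and we call them horizontal. Local monodromies are quasi-unipotent and trivial modulo $3$, hence unipotent. Let $\eF$ be the canonical extension of $F$ to $Y$. After further equivariant blow-ups, $a$ spans a line subbundle of $\eF$.

We cover the fiber over $0$ by finitely many charts in which
\begin{align}
D=\{y_1\cdots y_l=0\},\qquad t=\prod_{i\le l}y_i^{m_i},\qquad a=y^\kappa b.
\end{align}
Here $y^\kappa=\prod_{i\le l}y_i^{\kappa_i}$, and $b$ is a nowhere vanishing section of $\eF$. Put $\Lambda=1+\sum_{i\le l}\log(1/|y_i|)$. By (H3), the Hodge metric in a frame of $\eF$ lies between $c$ and $C\Lambda$.

\begin{lem}\label{lem:schwarz}
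Over $S$ we have $\rho\le C/(|t|\ell)$. For large $A$, the function $\phi=\log K-A\log\ell$ is plurisubharmonic on $Y^\circ|_S$.
\end{lem}
\begin{proof}
At a given point of a chart, choose $i$ with $m_i>0$ and $|y_i|$ minimal. Then $\log(1/|y_i|)\ge c\ell$. So the lift $y_i\partial_i/m_i$ of $t\partial_t$ has Poincar\'e length at most $C/\ell$. By (i), the $(0,1)$-part of $\nabla_\zeta a$ depends only on $dt(\zeta)$. Hence (H2) gives, for every tangent vector $\zeta$,
\begin{align}
\|(\nabla_\zeta a)^{0,1}\|\le C\sqrt K\,\frac{|dt(\zeta)|}{|t|\ell}.
\end{align}
This proves the first claim. The Levi form of $K$ at $\zeta$ is $\|(\nabla_\zeta a)^{1,0}\|^2-\|(\nabla_\zeta a)^{0,1}\|^2$, and $|\partial K(\zeta)|^2\le K\|(\nabla_\zeta a)^{1,0}\|^2$. So the Levi form of $\log K$ is at least $-C|dt|^2/(|t|\ell)^2$. That of $-\log\ell$ is $|dt|^2/(2|t|\ell)^2$.
\end{proof}

In each chart let $v_1,\dots,v_{r-1}$ be a frame of the logarithmic vector fields that kill $t$. By (i), each $\nabla_{v_j}b$ is a holomorphic section of $\eF$. The section
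\begin{align}
J=b\wedge\nabla_{v_1}b\wedge\dots\wedge\nabla_{v_{r-1}}b
\end{align}
of $\det\eF$ is well defined up to a unit. By (i) and (ii) it has no zeros on $Y^\circ$. We call a component of $D$ \emph{principal} if $J$ does not vanish identically on it.

Let $d\mu_t=(\ii\partial\dbar\log K)^{r-1}$ on the fiber $Y_t^\circ$, and let $d\mu=d\mu_t\wedge|dt/t|^2$. Up to a constant, $d\mu_t$ equals $\|a\wedge(\nabla a)^{r-1}\|^2/K^r$. Thus
\begin{align}
d\mu_t\asymp\frac{\|J\|^2}{\|b\|^{2r}}\,dm_t,\qquad
d\mu\asymp\frac{\|J\|^2}{\|b\|^{2r}}\,dm.
\label{eq:mu}
\end{align}
Here $dm$ is Lebesgue measure divided by $|y_1\cdots y_l|^2$, and $dm=dm_t\wedge|dt/t|^2$.

\begin{lem}\label{lem:principal}
Principal components exist. They are vertical and pairwise disjoint.
\end{lem}
\begin{proof}
At a general point of a horizontal component $\{y_i=0\}$, put $v=y_i\partial_i$. At a general point of the intersection of two vertical components, put $v=m_jy_i\partial_i-m_iy_j\partial_j$. In both cases $v$ kills $t$ and is nonzero as a logarithmic vector. The value of $\nabla_vb$ at the point is a combination of the residues of $\nabla$ applied to $b$. It lies in $\eF\cap\sum\im N_i$, which is zero by (H3). So $J$ vanishes at the point. Since the zeros of $J$ form a union of components of $D$, the second claim follows.

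The total mass of $d\mu_t$ is positive and independent of $t$. To see this, pull back by $x_i=w_i^{d\Delta_i}$. Then $d^{-1}\log K$ is plurisubharmonic and differs from $\log\sum|w_i|^2$ by a bounded function on $\mathbb P^{r-1}$. By \cite{BT}, its Monge--Amp\`ere measure has the Fubini--Study total mass and gives no mass to hypersurfaces.

If there were no principal component, the density in \eqref{eq:mu} would be at most
$C\Lambda^r|y_1\cdots y_l|^2\le C|t|^c|y_1\cdots y_l|$.
The integrals $\int|y_1\cdots y_l|\,dm_t$ are bounded, so the total mass would tend to zero.
\end{proof}

\begin{lem}\label{lem:normalize}
After a finite base change and a change of slice, there is a principal component $E$ with $\ord_Et=1$ and $\ord_Ea=0$.
\end{lem}
\begin{proof}
Start with any principal component and extract a sufficiently divisible root of $t$. A divisor $E$ above it then has $\ord_Et=1$, and the integer $\kappa=\ord_Ea$ lies in $d\bbZ$. Choose the new model so that $E$ appears on it. It is still principal, because $\eF$ and the logarithmic frames pull back.

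Now translate the slice by $t^{-\kappa/d}\in\bbC^*$. By (ii), the monodromy around a $\bbC^*$-orbit multiplies $a$ by $e^{-2\pi\ii d}$. By (i) it acts on all of $F$ by this scalar, so its $(\kappa/d)$-th power is trivial on $V$. Therefore the translation leaves $V$ unchanged and multiplies $a$ by $t^{-\kappa}$.
\end{proof}

We fix such an $E$ from now on.

\subsection{Lifting the derivation}

A vector field of degree zero on $\bbC^*\times Y^\circ$ is a section of $TY^\circ\oplus\cO\cE$. By (i) we identify the vertical ones with sections $X$ of $F$, and we write $|X|^2=\|X\|^2/K$. The next proposition is the main step in the construction of the limit.

\begin{prop}\label{prop:lift}
There is a holomorphic vector field $\eta$ of degree zero on $B\times S$ such that $\eta(t)=t$ and $\eta/t$ is holomorphic at a general point of $E$.
\end{prop}
\begin{proof}
\emph{Step 1: a smooth lift.}
By Lemma~\ref{lem:principal}, each chart meets at most one principal component. In the chart indexed by $\alpha$, put $\eta_\alpha=y_i\partial_i/m_i$. Here $\{y_i=0\}$ is the principal component if there is one, and any vertical component otherwise. Modulo $y_i$ times logarithmic fields, $y_i\partial_i$ is independent of the coordinates. Hence $\eta_\alpha-\eta_\beta$ is a logarithmic field that kills $t$ and vanishes along the principal components.

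Patch the $\eta_\alpha$ by a partition of unity to a smooth lift $\eta^\infty$ of $t\partial_t$. Then $\dbar\eta^\infty$ has values in $F$. It vanishes along the principal components, and $J$ vanishes along all the others. With respect to a K\"ahler form on $Y$, \eqref{eq:mu} therefore gives
\begin{align}
|\dbar\eta^\infty|^2\,d\mu\le C\Lambda^C|y_1\cdots y_l|^2\,dm.
\label{eq:data}
\end{align}
The right side is $C\Lambda^C$ times Lebesgue measure.

\emph{Step 2: a correction.}
Let $s\ne0$ be a section of an ample line bundle on $Y$ with a positively curved metric. Choose a homogeneous polynomial $p\neq0$ in $x$, of some degree $n$, with coefficients regular on $\overline M$. We require it to vanish on the complement of $U$ and on the image of $\{s=0\}\cap Y^\circ$. Put $P=|p|^2/K^n$.

On each fiber $P$ is comparable to $|p|^2/|x|^{2n}$, so it vanishes to positive order along the horizontal components of $D$. Multiplying $p$ by a power of $t$, we arrange the same along the vertical ones. Thus
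$P\le C(\|s\|\,|y_1\cdots y_l|)^c$.

On the Stein manifold $Z=Y^\circ|_S\setminus\{p=0\}$ we use the weight
\begin{align}
\Phi=(r+1-\epsilon n)\phi+\epsilon\log|p|^2+\log|t|^2-\delta\log\|s\|^2,
\qquad 0<\delta\ll\epsilon\ll1.
\end{align}
By Lemma~\ref{lem:schwarz}, $\ii\partial\dbar\Phi$ dominates a K\"ahler form on $Y$. The expression $\sigma=a\wedge(\nabla a)^{r-1}\wedge dt$ is a nowhere vanishing holomorphic $r$-form on $Z$ with values in $\det F$. For a section $X$ of $F$ we have, up to a constant,
\begin{align}
\|X\otimes\sigma\|^2e^{-\Phi}=|X|^2\,\varpi\,d\mu,\qquad
\varpi=\ell^{A(r+1-\epsilon n)}P^{-\epsilon}\|s\|^{2\delta}.
\end{align}
For small $\epsilon$ the function $\Lambda^C\varpi$ is Lebesgue integrable. For $\delta\ll\epsilon$ we also have $\varpi\ge c|y_1\cdots y_l|^{-c}$.

The bundle $F\otimes\det F$ is Nakano semipositive by (H1). By \eqref{eq:data} and (H5) there is a section $X$ of $F$ on $Z$ with
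\begin{align}
\dbar X=\dbar\eta^\infty,\qquad \int_Z|X|^2\,\varpi\,d\mu<\infty.
\label{eq:L2}
\end{align}
Then $\eta=\eta^\infty-X$ is a holomorphic lift of $t\partial_t$.

\emph{Step 3: behavior along $E$.}
At a general point of $E$ we may take $y_1=t$. There $\nabla a$ maps $\cE,v_1,\dots,v_{r-1}$ to a frame of $\eF$. Expand $\eta-t\partial_t$ in this frame. By \eqref{eq:L2} and the lower bound for $\varpi$, the coefficients are square integrable for $dm$. Hence they are holomorphic and divisible by $t$.

The same holds along the $G$-translates of $E$. So we may average $\eta$ over $G$, and it then descends to $U|_S\setminus\{p=0\}$.

\emph{Step 4: extension over $B$.}
Fix $t$. The bound $|x_i|\le C_tK^{\Delta_i/2}$ shows that $x_i$ has order at least $\Delta_i\kappa_j$ along each horizontal component $\{y_j=0\}$. Logarithmic fields preserve this property, so $|\eta^\infty(x_i)|\le C_tK^{\Delta_i/2}$. By (iii), $|X(x_i)|\le C_tK^{\Delta_i/2}|X|$.

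By \eqref{eq:L2} and Fubini's theorem, for almost every $t$ the function $\eta(x_i)$ is square integrable on $\{1\le|x|\le2\}$ for the special K\"ahler volume. That volume dominates Lebesgue measure. So $\eta(x_i)$ extends holomorphically across hypersurfaces. Being homogeneous, it is a polynomial of degree $\Delta_i$. Interpolation at finitely many points shows that this holds for every $t\in S$, with coefficients holomorphic in $t$.
\end{proof}

\subsection{Canonical coordinates}

\begin{thm}\label{thm:coord}
There are homogeneous coordinates $x_1,\dots,x_r$ on $B$, depending meromorphically on $t$, with the following properties. Write $B_0$ for the fiber $t=0$ in these coordinates.
\begin{enumerate}
\item[(1)] Near each point of a dense Zariski open set $B_0^\circ\subset B_0$, the geometry is defined for $t\ne0$ and has unipotent monodromy $e^N$ around $t=0$. The section $a$ extends to $\eF$, and $\nabla a$ extends to an isomorphism from the vertical tangent bundle onto $\eF$.
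\item[(2)] Uniformly for small $t\ne0$,
\begin{align}
c|x|^2\le K\le C\ell\,|x|^2,\qquad \|dx_i\|\le C|x|^{\Delta_i-1}.
\label{eq:uniform}
\end{align}
If $N=0$, the factor $\ell$ can be omitted.
\end{enumerate}
The graded ring $R=\bbC\{t\}[x_1,\dots,x_r]$ is uniquely determined by these properties.
\end{thm}
\begin{proof}
Consider homogeneous polynomials of degree $n$ in the original coordinates, with coefficients holomorphic on some punctured disc. Let $R_n$ consist of those that are holomorphic at a general point of $E$.

We can recover the coefficients by evaluating along finitely many discs transverse to $E$. So the elements of $R_n$ have meromorphic coefficients, with poles of bounded order. Also, $R_n$ contains a power of $t$ times each monomial of degree $n$. Hence $R_n$ is a free $\bbC\{t\}$-module of finite rank. Moreover $R=\bigoplus R_n$ becomes the polynomial ring when $t$ is inverted.

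By Proposition~\ref{prop:lift}, $\partial=\eta/t$ is a derivation of $R$ that preserves each $R_n$ and has $\partial t=1$. It is thus a connection without pole on $R_n$. Solving the linear differential equation gives
\begin{align}
R=R^\partial\otimes_\bbC\bbC\{t\},\qquad R^\partial=\ker\partial.
\end{align}
The graded algebra $R^\partial$ becomes polynomial after a field extension, so it is polynomial, with generators of degrees $\Delta_i$. These generators are the new coordinates.

By the definition of $R$, a nonzero homogeneous element of $R/tR=\bbC[B_0]$ restricts to a nonzero function on $E$. So $\bbC^*\times E\dashrightarrow B_0$ is dominant. Since $\ord_Et=1$, the map $\bbC^*\times Y\dashrightarrow B\times\overline M$ is a local isomorphism at a general point of $\bbC^*\times E$. This proves (1) near one point of $B_0$.

Let $p\in R\setminus tR$ be a homogeneous equation of the complement of $U$, and put $B_0^\circ=\{p(x,0)\ne0\}$. This set is connected. Near it, the Laurent coefficients in $t$ of $a$ and of $(\det\nabla a)^{\pm1}$ are holomorphic in $x$. The negative ones vanish near one point, hence everywhere. This proves (1).

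For (2), choose a torus $\{|x_i|=r_i\}\subset B_0^\circ$, for example one on which a single monomial of $p(x,0)$ dominates. On it, (1) and (H3) give $K\le C\ell$ and $\|dx_i\|\le C$, and $K\le C$ if $N=0$. The maximum principle on the polydisc and homogeneity give the upper bounds in \eqref{eq:uniform}. The lower bound follows from \eqref{eq:lower}.

Finally, \eqref{eq:uniform} shows that a polynomial $f$ of degree $n$ with meromorphic coefficients lies in $R$ if and only if $|f|\le CK^{n/2}$ uniformly in $t$. This proves uniqueness.
\end{proof}

\begin{cor}\label{cor:dichotomy}
If $N=0$, then $\rho$ is bounded and the limit is a conical geometry on $B_0$. If $N\ne0$, then $\rho\asymp1/(|t|\ell)$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:schwarz}, $u$ is a polynomial of degree $2$ on each fiber. If $N=0$, it is holomorphic near $B_0^\circ$, so $u\in R$ and $|u|\le CK$. The limit satisfies (i) and (ii) by Theorem~\ref{thm:coord}(1), and (iii) by \eqref{eq:uniform}. It is algebraic by (H4).

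If $N\ne0$, then $tu$ restricts on $B_0^\circ$ to a nonzero multiple of $\langle a,Na\rangle$. This is a nondegenerate quadratic form in the class of $a$ modulo $\ker N$. That class depends submersively on $x$, because $\eF+\ker N$ is the whole space by (H3). So $tu$ does not vanish identically on $B_0^\circ$. Now \eqref{eq:uniform} gives $\rho\ge c/(|t|\ell)$, and Lemma~\ref{lem:schwarz} gives the opposite bound.
\end{proof}

\section{The gauge algebra}\label{sec:gauge}

We now assume that $N$ has rank $k\ge1$. Over $B_0^\circ$, the lattice $V/\ker N$ carries the positive definite form $Q=\pm\langle\cdot,N\cdot\rangle$. Its monodromy group $W$ is therefore finite. Put
\begin{align}
\fh=(V/\ker N)\otimes\bbC,\qquad F_1=\eF\cap\ker N,\qquad z=a\bmod\ker N.
\end{align}
Then $\eF/F_1=\fh\otimes\cO$, and $F_1$ is the Hodge bundle of the polarized variation $V_1=\ker N/\im N$ of rank $2(r-k)$.

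The map $z:B_0^\circ\to\fh$ is a multivalued submersion of degree one. By (H3) and \eqref{eq:uniform},
\begin{align}
Q(z,\bar z)=\pi\lim_{t\to0}K/\ell\le C|x|^2.
\end{align}
So the $W$-invariant polynomials in $z$ are polynomials on $B_0$. Let $\tB\to B_0$ be the normalization of $B_0$ in the Galois covering of $B_0^\circ$ with group $W$. Then $z$ extends to a $W$-equivariant morphism $\tB\to\fh$.

\subsection{The Weyl group}

\begin{lem}\label{lem:bounded}
Let $\beta$ be a holomorphic one-form on an open subset of $B_0$. Suppose that on $B_0^\circ$ it has the form $\gamma(dz)$, where $\gamma$ is a multivalued function with values in $\fh^*$. Then $\gamma$ is locally bounded on the whole open subset.
\end{lem}
\begin{proof}
Extend $\beta$ independently of $t$. At $t=0$ it kills $F_1$. So (H3) gives $\ell\|\beta\|^2\to\pi Q^{-1}(\gamma,\bar\gamma)$, uniformly on compact subsets of $B_0^\circ$. A neighborhood of any given point is covered by parallel discs whose boundaries lie in one compact subset of $B_0^\circ$. For $t\neq0$, the maximum principle bounds $\ell\|\beta\|^2$ on these discs, uniformly in $t$. Now let $t\to0$.
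\end{proof}

\begin{prop}\label{prop:weyl}
The monodromy $w\in W$ around a prime divisor $\Gamma\subset B_0$ is trivial or a reflection. If it is a reflection with root $\alpha$, then $\alpha(z)^2$ vanishes to order one along $\Gamma$. The group $W$ is the Weyl group of a semisimple Lie algebra with Cartan subalgebra $\fh$.
\end{prop}
\begin{proof}
Work at a general point of $\Gamma=\{y=0\}$. Write $z=z^0+z'$ according to the orthogonal decomposition $\fh=\fh^w\oplus\fh'$. Both parts are holomorphic in a root of $y$ and the other coordinates, and $z'$ vanishes on $\Gamma$.

The components of $dz$ span the same subspace, generically, as the differentials of the invariant polynomials in $z$. So this span extends to a holomorphic subbundle $\mathcal N\subset T^*B_0$ of rank $k$ near the point. By Lemma~\ref{lem:bounded}, each section of $\mathcal N$ is $\gamma^0(dz^0)+\gamma'(dz')$ with bounded coefficients. Its restriction to $T\Gamma$ therefore lies in the span of the components of $dz^0$. But the image of $\mathcal N$ in $T^*\Gamma$ has rank at least $k-1$. Hence $\dim\fh^w\ge k-1$. Since $w$ is real and orthogonal, it is trivial or a reflection.

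In the second case we may choose $y$ so that $\alpha(z)=y^{\nu/2}$, with $\nu$ odd and positive. Then $dy=(2/\nu)y^{1-\nu/2}\,d\alpha(z)$. Lemma~\ref{lem:bounded} forces $\nu=1$.

Since $B_0$ is an affine space, $\pi_1(B_0^\circ)$ is generated by loops around divisors. So $W$ is a finite reflection group preserving a lattice, that is, a Weyl group. A nonzero invariant linear form would give a nonzero polynomial of degree one on $B_0$. This is impossible, because all $\Delta_i>1$.
\end{proof}

\subsection{Splitting}

\begin{lem}\label{lem:translate}
For each $e\in\fh$ there is a derivation $X$ of $\bbC[\tB]$ of degree $-1$ with $X(z)=e$.
\end{lem}
\begin{proof}
If $r=1$, Proposition~\ref{prop:weyl} gives $\tB=\fh$. So let $r\ge2$. We repeat the argument of Proposition~\ref{prop:lift} on the projective manifold $E$.

First, in each chart of $Y$ we have
\begin{align}
|x|\asymp|y^\kappa|,\qquad dx_i=O(|x|^{\Delta_i-1})\ \text{ in a frame of }\eF^*.
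\label{eq:frame}
\end{align}
Indeed, \eqref{eq:uniform} gives these bounds up to powers of $\Lambda$. Suitable powers of the quantities involved are meromorphic. A meromorphic function of logarithmic growth is holomorphic, and holomorphic functions with a common zero decay like a power near it. So the powers of $\Lambda$ can be dropped. The bounds persist on $E$. In particular $E$ maps to the weighted projective space $\mathbb P(B_0)$ by a generically finite morphism.

The monodromy of $\fh$ over $E$ is finite and trivial modulo $3$, hence trivial. By (H3), the map $\eF\to\fh\otimes\cO$ is surjective on all of $E$. Choose a smooth section $X^\infty$ of $\eF|_E$ lifting $e$. Then $\dbar X^\infty$ is a smooth form on $E$ with values in $F_1$.

The expression $\sigma_E=a\wedge(\nabla a)^{r-1}$ is a top form on $E$ with values in $\det\eF\cong\det F_1$. We use the Hodge metric of $F_1$. No component of $D$ meeting $E$ is principal, other than $E$ itself. By \eqref{eq:frame}, the measure $d\nu=\|\sigma_E\|^2/|x|^{2r}$ therefore has a density of at most logarithmic growth on $E$.

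Let $s\neq0$ be a section of a positive line bundle on $E$. Choose a homogeneous polynomial $p\ne0$ on $B_0$, of some degree $n$, divisible by $x_1\cdots x_r$. We require it to vanish on $B_0\setminus B_0^\circ$ and on the images of $\{s=0\}$ and of the boundary of $E$. We also require $E\to\mathbb P(B_0)$ to be finite \'etale over $\{p\ne0\}$. Let $Z$ be the preimage of this set, which is affine. Apply (H5) on $Z$ to the bundle $F_1\otimes\det F_1$, the form $\dbar X^\infty\otimes\sigma_E$ and the weight
\begin{align}
(r-\epsilon n)\log\sum_i|x_i|^{2/\Delta_i}+\epsilon\log|p|^2-\delta\log\|s\|^2,\qquad 0<\delta\ll\epsilon\ll1.
\end{align}
As before, the extra factor $(|p|/|x|^n)^{-2\epsilon}\|s\|^{2\delta}$ is bounded below and has integrable product with any function of logarithmic growth. We obtain a section $X'$ of $F_1$ with $\int\|X'\|^2d\nu<\infty$, such that $X=X^\infty-X'$ is holomorphic.

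Extend $X$ by parallel transport along the orbits of $\cE$. Through $\nabla a$ it becomes a vector field of degree $-1$, with $X(z)=e$, on a finite covering of a Zariski open subset of $\tB$. Average it over the sheets of this covering.

It remains to extend $X$ across the divisors of $\tB$. By Proposition~\ref{prop:weyl}, at a general point of such a divisor we can choose local coordinates $f_1,\dots,f_r$ among the $x_i$ and the components of $z$. By \eqref{eq:frame}, each $df_j$ is bounded in a frame of $\eF^*$. Hence $|X(f_j)|\le C(1+\|X'\|)$ on each sheet, and $|df_1\wedge\dots\wedge df_r|^2\le C\|(\nabla a)^r\|^2$. It follows that $X(f_j)$ is square integrable for Lebesgue measure in the coordinates $f_j$, so it is holomorphic. Since $\tB$ is normal, $X$ preserves the holomorphic homogeneous functions on it. These span $\bbC[\tB]$.
\end{proof}

\begin{prop}\label{prop:split}
The basic invariants $I_1(z),\dots,I_k(z)$ of $W$ are part of a homogeneous coordinate system on $B_0$. Thus $B_0\cong\fh/W\times\bbC^{r-k}$.
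\end{prop}
\begin{proof}
The derivations of Lemma~\ref{lem:translate} have negative degree, so they are locally nilpotent. If $X$ is a locally nilpotent derivation of a $\bbC$-algebra and $Xf=1$, Taylor's formula shows that the algebra is $(\ker X)[f]$. Apply this successively to the components of $z$. We obtain $\tB\cong\fh\times B'$ over $\fh$, where $B'=z^{-1}(0)$ is reduced and irreducible.

The group $W$ is generated by reflections that fix a divisor of $\tB$ pointwise. Such a divisor lies over the mirror of the reflection. The preimage of the mirror is irreducible, so it is fixed pointwise. Hence $W$ acts trivially on $B'$.

We can therefore lift a homogeneous basis of $\bbC[B']$ to $W$-invariant functions. These form a basis of $\bbC[\tB]$ over $\bbC[\fh]$, and so a basis of $\bbC[B_0]$ over $\bbC[\fh]^W$. Thus $B_0\to\fh/W$ is flat, and its pullback to $\fh$ is $\tB$. All its fibers are isomorphic to $B'$. A general fiber is smooth because $B_0$ is smooth. So the map is smooth at the origin, which is the claim.
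\end{proof}

\subsection{The matter geometry}

Write $x=(I(z),x')$. On a general fiber $\{z=\text{const}\}\cong\bbC^{r-k}$, the map $\nabla a$ identifies the tangent bundle with $F_1$. So this fiber is special K\"ahler, with lattice $V_1$. Its periods transform under monodromy by $\mathrm{Sp}(V_1)$ and by shifts that are integral linear forms in $z$. This is how masses enter a Seiberg--Witten geometry \cite{SW}. We now show that the massless limit exists.

\begin{prop}\label{prop:matter}
For general $z_0\in\fh$, the structures on the fibers $z=\epsilon z_0$ converge, as $\epsilon\to0$, to a conical geometry on $\bbC^{r-k}$.
\end{prop}
\begin{proof}
Let $p\in R\setminus tR$ define the complement of $U$. Write $p(I(\epsilon z_0),x',0)=\epsilon^mp'(\epsilon,x')$ with $p'(0,x')\not\equiv0$, and substitute $t=\epsilon^{m+1}t'$. Near any $x'$ with $p'(0,x')\ne0$, the map
\begin{align}
(t',\epsilon,x')\longmapsto(I(\epsilon z_0),x',t)
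\end{align}
sends small nonzero $t',\epsilon$ into $U$. Replace $\epsilon$ by a root, so that $t=\epsilon^{m'}t'$ and both monodromies are unipotent. Their logarithms are $N$ around $t'=0$ and, say, $m'N+N'$ around $\epsilon=0$.

By \eqref{eq:uniform}, $a$ and $dx'_i$ extend holomorphically to $\eF$ and $\eF^*$. The sections $\nabla_{\partial/\partial x'_j}a$ are then holomorphic and dual to the $dx'_i$. Along $t'=0$ they lie in $F_1$, so they form a frame of $F_1$, also at $\epsilon=0$.

The field $v=\epsilon\partial_\epsilon-m't'\partial_{t'}$ kills $t$. As in Lemma~\ref{lem:principal}, this gives $N'a=0$ on $\{t'=\epsilon=0\}$. Differentiating in $x'$ shows that $N'$ kills $F_1$ there. By (H3) applied to $V_1$, the operator induced by $N'$ on $V_1$ is zero. So $V_1$ extends across $\epsilon=0$ as a variation of Hodge structure.

At $\epsilon=0$ we have $z=0$, so $a\in F_1$, and (i) holds by the above. The field $\cE$ lifts to a multiple of $v$ plus the Euler field of $x'$. Since $N'a=0$, this gives (ii). The bound on $\|dx'_i\|$ passes to the limit.

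Finally, let $t'=\epsilon\to0$. Since $Na$ and $N'a$ are $O(\epsilon)$, (H3) shows that $K$ converges to the potential $K'$ of the limit, locally uniformly where $p'(0,x')\ne0$. The maximum principle in $x'$, applied with a torus as in Theorem~\ref{thm:coord}, bounds $K'$ on $\{|x'|\le1\}$. This gives (iii), and algebraicity follows from (H4).
\end{proof}

\begin{thm}\label{thm:full}
Theorem~\ref{thm:main} holds. Case (A) occurs if $N=0$, and case (B) occurs, with $k=\operatorname{rank}N$, if $N\ne0$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:coord} gives $B_0$. Corollary~\ref{cor:dichotomy} gives case (A) and the statements about distance. For $N\ne0$, the formula for $\tau$ in \eqref{eq:main} is (H3), written in a rational symplectic basis adapted to $\im N\subset\ker N$. The rest of (B) is Propositions~\ref{prop:weyl}, \ref{prop:split} and~\ref{prop:matter}.
\end{proof}

\section{Applications}\label{sec:appl}

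\subsection{Gauge algebras and Siegel modular forms}

We call a degeneration of type (B) a cusp. Comparing degrees in \eqref{eq:main} gives the following.

\begin{cor}\label{cor:degrees}
At a cusp, the list $\Delta_1,\dots,\Delta_r$ is the union of the degrees of $W$ and the scaling dimensions of a conical geometry of rank $r-k$. In particular, the gauge algebra has at most as many simple factors as there are $\Delta_i$ equal to $2$.
\end{cor}

For the dimensions $(2,3)$, for example, the only possibilities are $\mathfrak{su}(3)$, and $\mathfrak{su}(2)$ with a rank-one geometry of dimension $3$. These are the two sides of Argyres--Seiberg duality \cite{AS}.

The ring $R$ gives a cusp condition in every rank: a polynomial on the Coulomb branch is finite at $t=0$ if it belongs to $R$. Siegel modular forms satisfy this condition. Let $f$ be such a form, of weight $w$, for the integral symplectic group of $V$. It defines a section of $(\det F)^w$. Pairing it with $(dx_1\wedge\dots\wedge dx_r)^w$, in the canonical coordinates, gives a function $P_f$.

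\begin{cor}
The function $P_f$ is an element of $R$ of degree $w\sum_i(\Delta_i-1)$. The point $t=0$ is a cusp if and only if $P_f\in tR$ for every cusp form $f$.
\end{cor}
\begin{proof}
Along a divisor in a fiber, $\|f\|$ grows at most logarithmically and the $\|dx_i\|$ are bounded. So $P_f$ is a polynomial, and its degree follows from homogeneity. Near $B_0^\circ$ the form $f$ extends to a section of $(\det\eF)^w$, so $P_f\in R$ by Theorem~\ref{thm:coord}(1). If $N\neq0$, every cusp form vanishes along $B_0^\circ$. If $N=0$, the limit lies in the interior of the Siegel modular variety, where cusp forms have no common zero.
\end{proof}

In the massless four-flavor theory, $P_{E_4}$ and $P_{E_6}$ are multiples of $E_4x_1^2$ and $E_6x_1^3$. These are the leading terms of the quadratic and the cubic in \cite{Sakai}.

\subsection{Existence of cusps}

\begin{prop}\label{prop:exist}
Suppose that all $\Delta_i=2$. Consider a family over a smooth variety $M$ such that, at a general point, $\xi\mapsto u_\xi$ is an isomorphism from the tangent space onto the span of $x_1,\dots,x_r$. Then the restriction of the family to some curve mapping to $M$ has a cusp. The gauge algebra at every cusp is $\mathfrak{su}(2)^k$.
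\end{prop}
\begin{proof}
By (i) and \eqref{eq:du}, the multivalued map $a:U\to V\otimes\bbC$ is an immersion at a general point. Both sides have dimension $2r$, so there is such a point with $a\in V\otimes\bbQ(\ii)$. Let $\Pi\subset V\otimes\bbQ$ be the plane spanned by its real and imaginary parts. On the germ of surface $\{a\in\Pi\otimes\bbC\}$, the plane $\Pi$ is a sub-Hodge structure with nonconstant period $\tau$.

By \cite{CDK}, this germ lies on an algebraic variety, finite over its image in $U$, on which $\Pi$ extends to a subvariation. On that variety the condition $a\in\Pi\otimes\bbC$ is algebraic. So there is an algebraic curve mapping to $U$ on which $a\in\Pi\otimes\bbC$ and $j(\tau)$ is nonconstant. Along this curve $\rho\ge|d\tau|/(2\,\mathrm{Im}\,\tau)$. A pole of $j(\tau)$ is therefore at infinite distance, and it is a cusp by Theorem~\ref{thm:main}. The last claim follows from Corollary~\ref{cor:degrees}.
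\end{proof}

\appendix
\section{Hodge theory and $L^2$ estimates}\label{app}

Facts (H1)--(H3) concern a polarized integral variation of Hodge structure of weight one; see \cite{Schmid,CKS}.

\begin{enumerate}
\item[(H1)] The bundle $F$ is Nakano semipositive. In particular $\log\|\beta\|$ is plurisubharmonic for every holomorphic section $\beta$ of $F^*$.

\item[(H2)] On a product of discs and punctured discs, $\|(\nabla_\zeta e)^{0,1}\|\le C|\zeta|\,\|e\|$ for sections $e$ of $F$. Here $|\zeta|$ is the Poincar\'e length.

\item[(H3)] Suppose that the monodromies $e^{N_i}$ around $y_1,\dots,y_l=0$ are unipotent. Then $N_iN_j=0$. The bundle $F$ extends to a subbundle $\eF$ of Deligne's canonical extension, on which $\nabla$ has logarithmic poles with residues proportional to the $N_i$. Near the origin
\begin{align*}
\eF\cap\sum_i\im N_i=0,\qquad \eF+\bigcap_i\ker N_i=V\otimes\bbC.
\end{align*}
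The forms $Q_i=\pm\langle\cdot,N_i\cdot\rangle$ are positive semidefinite. In a suitable rational basis the period matrix is $\sum_i Q_i\log y_i/(2\pi\ii)$ plus a holomorphic matrix. On $\eF$ we have
\begin{align*}
\|e\|^2=\frac1\pi\sum_i\log(1/|y_i|)\,Q_i(e,\bar e)+h_0(e,e),
\end{align*}
where $h_0$ is smooth and is positive on $\eF\cap\bigcap_i\ker N_i$.

\item[(H4)] Such a variation on a smooth algebraic variety comes from an abelian scheme \cite{Borel}. A holomorphic section of $F$ whose Hodge norm has moderate growth is algebraic, by (H3) and GAGA.

\item[(H5)] Let $Z$ be a Stein manifold of dimension $n$ with a K\"ahler form $\omega$. Let $\Phi$ be a smooth function with $\ii\partial\dbar\Phi\ge\omega$. Let $\beta$ be a $\dbar$-closed $(n,1)$-form with values in a Nakano semipositive bundle. Then there is $\gamma$ with $\dbar\gamma=\beta$ and
\begin{align*}
\int_Z|\gamma|_\omega^2e^{-\Phi}\,\omega^n\le\int_Z|\beta|_\omega^2e^{-\Phi}\,\omega^n,
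\end{align*}
provided that the right side is finite \cite{Demailly}.
\end{enumerate}

\end{document}
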